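# The $\mathcal R^4$ Coupling at Two Loops: Matrix Theory versus Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the two loop eikonal phase of Matrix Theory at order $v^8$, including recoil, for any number of D-particles with parallel relative velocities. It is a sum of two terms. The first is the effect of the $\mathcal R^4$ operator of M-theory, with exactly the coefficient required by string duality. The second is a D-term, given by all sixteen supercharges acting on an elementary function of the separations. The two are distinguished by their range. For two gravitons in a weak plane wave, the $\mathcal R^4$ effect is reproduced with no remainder.

## 1 Introduction

Loop calculations in Matrix Theory [1] reproduce the Einstein interactions of two and three gravitons in eleven dimensions [2–5]. The leading amplitude with longitudinal momentum transfer has also been obtained recently [6]. The first interaction that is sensitive to the Planck scale is $\mathcal R^4$, whose coefficient is known from string duality [7]. Comparisons at this order have been discouraging.

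Keski-Vakkuri and Kraus [8] showed that $\mathcal R^4$ adds a term proportional to $N_s^2N_p^3v^8/(R^7M^{24}r^{18})$ to the Lagrangian of a probe graviton. Here $N_s/R$ and $N_p/R$ are the longitudinal momenta of source and probe, and $M$ is the Planck mass. A two loop term has the same dependence on $v$, $r$, $R$ and $M$, but not on $N_p$. Becker and Becker [9] reached the same conclusion and computed the irreducible two loop coefficient. Helling, Plefka, Serone and Waldron [5] removed the question of $N$ dependence by scattering three gravitons of unit momentum. They found different tensor structures in the two theories, and concluded that the two loop $v^8$ term does not correspond to $\mathcal R^4$.

We show that the two loop term does contain $\mathcal R^4$, and we find what else it contains. Set $R=M=1$. Consider D-particles on lines $\mathbf X_i(\tau)$, with arbitrary initial positions and with velocities $v_i\hat{\mathbf e}$ along a common direction. The spin independent, on-shell Euclidean action at two loops and order $v^8$ is

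$$W^{(8)}=W_{\mathcal R^4}+W_D, \tag{1}$$

$$W_{\mathcal R^4}=-\frac1{96}\sum_j\int d\tau\,\mathcal E_j^{mn}\mathcal E_j^{mn},\qquad 
W_D=\frac1{18432}\sum_{ijk}\int d\tau\,(\mathbf D^2)^4F(r_{ij},r_{jk},r_{ki}). \tag{2}$$

Here $\mathcal E_j^{mn}$ is the tidal field of the other gravitons at particle $j$, and $\mathbf D=\sum_iv_i\nabla_i$. The function $F$ is

$$F(r_1,r_2,r_3)=-\frac{\partial^3}{\partial(r_1^2)\,\partial(r_2^2)\,\partial(r_3^2)}\;\frac1{4r_1r_2r_3(r_1+r_2+r_3)}. \tag{3}$$

The term $W_{\mathcal R^4}$ is precisely the M-theory prediction, including the factor $1/96$. The term $W_D$ is the bosonic part of $Q^{16}F$, which supersymmetry does not protect. The full amplitudes therefore differ, as [5] found. However, the difference is a D-term, and it cannot alter the long range part of the $\mathcal R^4$ interaction. We know of no earlier Matrix Theory loop calculation that yields the $\mathcal R^4$ coefficient.

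In sect. 2 we obtain the supergravity prediction. In sect. 3 we derive (1) and make a second comparison that needs no restriction on the velocities. In sect. 4 we discuss the D-term, the two body case and the limits of the calculation. The appendices contain the polarization and two loop algebra.

## 2 Graviton scattering in supergravity

Our only input from M-theory is the four graviton amplitude [7], in the normalization of [10]:

$$\mathcal A=\mathcal A_{\rm tree}\Big(1+\frac{stu}{384M^6}+\cdots\Big),\qquad 2\kappa^2=\frac{(2\pi)^5}{M^9}. \tag{4}$$

The correction is a contact term. Let two of its legs be the probe, and let the other two be a slowly varying vacuum field. Appendix A shows that it then depends only on the tidal tensor

$$\mathcal E_{mn}=\mathcal R_{\mu\rho\nu\sigma}\,e^\mu_m\dot x^\rho e^\nu_n\dot x^\sigma .$$

In coordinates $(\tau,x^-,\mathbf x)$ with $ds^2=-2d\tau dx^-+d\mathbf x^2$, we have $\dot x=(1,\frac12v^2,\mathbf v)$ and $e_m=(0,v_m,\hat{\mathbf e}_m)$. The correction to the probe Lagrangian is thus a constant times $p_-^3\mathcal E_{mn}\mathcal E_{mn}$.

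To fix the constant, take a plane fronted wave in which the probe Hamiltonian is $\mathbf p^2/2p_-+p_-V$. Let $V=V_1e^{iq_1\cdot x}+V_2e^{iq_2\cdot x}$ with $q_1^2=q_2^2=0$, so that $\mathcal E_{mn}=\partial_m\partial_nV$. Put $s=-2q_1\cdot q_2$, $t=-2p\cdot q_1$ and $u=-2p\cdot q_2$. The tree amplitude, expressed as a potential, is the second Born term

$$2p_-^3V_1V_2\Big(\frac1t+\frac1u\Big)=-2p_-^3V_1V_2\,\frac s{tu}.$$

Multiplying by $stu/384$ gives $-\frac1{48}p_-^3(q_1\cdot q_2)^2V_1V_2$. This is the cross term in $-\frac1{96}p_-^3\mathcal E_{mn}\mathcal E_{mn}$, so

$$\delta L=\frac{p_-^3}{96M^6}\,\mathcal E_{mn}\mathcal E_{mn}. \tag{5}$$

For $p_-=1/R$ this agrees with the curvature squared term on a D0-brane found by Bachas, Bain and Green [11], with $2\pi\alpha'=1/RM^3$.

It is convenient to define

$$I_n(r)=\int_0^\infty\frac{d\sigma}{\sqrt{4\pi\sigma}}\,\sigma^ne^{-\sigma r^2},\qquad I_3=\frac{15}{16r^7},\quad I_4=\frac{105}{32r^9},\quad I_5=\frac{945}{64r^{11}}.$$

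In nine dimensions, $\nabla I_n=-2\mathbf rI_{n+1}$ and $\nabla^2I_n=4(n-3)I_{n+1}$.

A source graviton at rest produces $h_{\mu\nu}=8N_sI_3\,n_\mu n_\nu$ with $n=\partial_\tau$ [2]. Its tidal field is $\mathcal E_{mn}=-4N_s\ell_m\ell_nI_3$, where

$$\ell_m=(n\cdot\dot x)\,e_m\cdot\partial-(n\cdot e_m)\,\dot x\cdot\partial=-\tfrac12v^2\tilde\partial_m .$$

A tilde denotes the reflection $\tilde{\mathbf a}=\mathbf a-2\hat{\mathbf v}(\hat{\mathbf v}\cdot\mathbf a)$. Hence

$$\mathcal E_{mn}=-N_sv^4\,\tilde\partial_m\tilde\partial_nI_3 . \tag{6}$$

The matrix $\partial_m\partial_nr^{-7}$ has one eigenvalue $56r^{-9}$ and eight eigenvalues $-7r^{-9}$. The term studied in [8] is therefore

$$\delta L=\frac{33075}{1024}\,\frac{N_s^2N_p^3}{R^7M^{24}}\,\frac{v^8}{r^{18}}. \tag{7}$$

Our number differs from the one in [8]. We have normalized the vertex directly by (4), and we have kept the eight tangential eigenvalues as well as the radial one.

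For several gravitons of unit momentum, the fields (6) add and each graviton acts as a probe. The Euclidean action at order $v^8$ is minus the integral of (5), which gives $W_{\mathcal R^4}$ in (2).

## 3 Calculations

We use the Euclidean action

$$S=\int d\tau\,{\rm Tr}\Big(-\tfrac14[X_\mu,X_\nu]^2+\tfrac12\psi\Gamma^\mu[X_\mu,\psi]\Big),\qquad X_0=-i\partial_\tau+A_0,$$

in background Feynman gauge. The gauge invariant quantity $W$ is the effective action evaluated on its own solution. At two loops it has two parts. One is the irreducible action $\Gamma_2$ on straight lines. The other is the recoil term, which is the change in the one loop action $\Gamma_1$ caused by the one loop deflection.

**Recoil.** We need $\Gamma_1$ through six derivatives on a general trajectory. The existence of these terms was pointed out by Okawa [12]. For one pair of particles,

$$\Gamma_1=-\int\frac{d\sigma}\sigma\,{\rm STr}\,e^{-\sigma(-\partial_\tau^2+r^2+\mathcal M)}.$$

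The ten bosons, two ghosts and sixteen fermions have weights $1$, $-1$ and $-\frac12$. On them $\mathcal M$ equals $2\begin{pmatrix}0&\mathbf v^T\\ \mathbf v&0\end{pmatrix}$, $0$ and $\gamma\cdot\mathbf v$ respectively.

Supertraces of zero, two, or an odd number of $\mathcal M$'s vanish at this order. Four $\mathcal M$'s at different times give $8[(\mathbf v_1\cdot\mathbf v_2)(\mathbf v_3\cdot\mathbf v_4)+\text{two other pairings}]$. Six give $120v^6$.

The four-fold trace is totally symmetric, so time ordering can be dropped in the Feynman–Kac formula. It contributes $\sigma^4(\bar{\mathbf v}^2)^2e^{-\sigma\overline{r^2}}$, where bars denote averages over a closed path centred at $\tau$. The mean square displacement of the path is $\sigma/6$. Thus $\bar{\mathbf v}=\mathbf v+\frac\sigma{12}\ddot{\mathbf v}$ and $\overline{r^2}=r^2+\frac\sigma6(v^2+\mathbf r\cdot\dot{\mathbf v})$, and

$$\Gamma_1=-\int d\tau\Big[I_3v^4+\tfrac13I_4v^2\,\mathbf v\cdot\ddot{\mathbf v}-\tfrac16I_5v^4(v^2+\mathbf r\cdot\dot{\mathbf v})+\tfrac16I_5v^6\Big].$$

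The $v^6$ terms cancel. We integrate by parts and drop terms quadratic in $\dot{\mathbf v}$, which first matter at three loops:

$$\Gamma_1=\int d\tau\Big[-I_3v^4+\tfrac16I_5\,\mathbf w\cdot\dot{\mathbf v}\Big],\qquad \mathbf w=v^4\mathbf r-4v^2(\mathbf r\cdot\mathbf v)\mathbf v . \tag{8}$$

This agrees with the one loop tadpole of [4].

The first term in (8) produces the acceleration $\ddot{\mathbf X}_j=2\sum_kI_4(r_{jk})\mathbf w_{jk}$. Inserting it in the second term gives the recoil contribution at order $v^8$:

$$W_{\rm rec}=-\frac13\sum_{ijk}\int d\tau\,I_5(r_{ij})I_4(r_{jk})\,\mathbf w_{ij}\cdot\mathbf w_{jk}. \tag{9}$$

**Irreducible graphs.** Now take parallel velocities. Label the lines $(ij),(jk),(ki)$ of a planar graph by $a=1,2,3$. Write $\mathbf r_a=\mathbf b_a+z_a\hat{\mathbf e}$ with $\mathbf b_a\perp\hat{\mathbf e}$ and $\dot z_a=v_a$, so that $\sum\mathbf r_a=0$ and $\sum v_a=0$. With proper times $\sigma_a$, define

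$$x_a=\sigma_av_a,\qquad y_3=x_1-x_2\ \ (\text{and cyclic}),\qquad Y=y_1y_2y_3,$$

$$\alpha=\sum_a\sigma_av_a^2,\qquad \Lambda=\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1 .$$

Every term below has one of the two forms

$$[f]=\sum_{ijk}\int d\tau\int\frac{d^3\sigma}{4\pi\sqrt\Lambda}\,f\,e^{-\sum_a\sigma_ar_a^2},\qquad 
\{g\}=\sum_{ijk}\int d\tau\int\frac{d\sigma_1d\sigma_2}{4\pi\sqrt{\sigma_1\sigma_2}}\,g\,e^{-\sigma_1r_1^2-\sigma_2r_2^2}.$$

In Appendix B we reduce the two loop graphs to $\Gamma_2=\Gamma_V+\Gamma_Y$, as in [3], to all orders in the velocities. The $v^6$ term is $-4\{x_1^3x_2^3\}$. The $v^8$ terms are

$$\Gamma_V^{(8)}=\Big\{x_1^3x_2^3\Big(\tfrac13(x_1^2+x_2^2)+\tfrac12x_1x_2-\tfrac43\big(\sigma_1x_1^2z_1^2+\sigma_2x_2^2z_2^2\big)\Big)\Big\}, \tag{10}$$

$$\Gamma_Y^{(8)}=-\tfrac13\,[\alpha Y^2]. \tag{11}$$

For parallel velocities $\mathbf w=v^4(\mathbf r-4z\hat{\mathbf e})$. After symmetrizing in $i$ and $k$, (9) becomes

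$$W_{\rm rec}=-\tfrac16\big\{x_1^4x_2^4(\sigma_1+\sigma_2)(\mathbf r_1\cdot\mathbf r_2+8z_1z_2)\big\}. \tag{12}$$

The quantity $W^{(8)}$ is the sum of (10), (11) and (12).

**The D-term.** The function differentiated in (3) is the scalar sunset graph $\int dt\prod_ae^{-r_a|t|}/2r_a$. Therefore $\sum_{ijk}\int d\tau\,F=[f_0]$ with $f_0=\sigma_1\sigma_2\sigma_3$.

Using $\sum\mathbf r_a=0$, we find

$$\mathbf D^2e^{-\sum\sigma_ar_a^2}=\Big(-4\sum_{\rm cyc}y_1y_2\,r_3^2-18\alpha\Big)e^{-\sum\sigma_ar_a^2}.$$

We trade each $r_a^2$ for a derivative in $\sigma_a$ and integrate by parts. The operator $\mathcal L=\sum_{\rm cyc}y_1y_2\,\partial/\partial\sigma_3$ satisfies

$$\mathcal Ly_a=-\alpha y_a,\qquad \mathcal L\alpha=-\alpha^2,\qquad \mathcal L\Lambda=-\alpha\Lambda,$$

and $\sum_{\rm cyc}\partial(y_1y_2)/\partial\sigma_3=-3\alpha$. For $f$ symmetric in the three lines it follows that

$$\mathbf D^2[f]=[\mathcal Df]+12\big\{x_1x_2\,f|_{\sigma_3=0}\big\},\qquad \mathcal D=-4(\mathcal L+2\alpha). \tag{13}$$

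Here and below, $\mathbf D$ acts inside the $\tau$ integral.

Put $f_1=\sum_{\rm cyc}\sigma_1\sigma_2y_1y_2$ and $f_2=Y\sum_a\sigma_ay_a$. Then $\mathcal Lf_0=f_1$, $\mathcal Lf_1=2f_2-2\alpha f_1$ and $\mathcal Lf_2=3Y^2-4\alpha f_2$. Repeated application of $\mathcal D$ gives

| $k$ | $\mathcal D^kf_0$ | value at $\sigma_3=0$ |
|---|---|---|
| 0 | $f_0$ | $0$ |
| 1 | $-4(f_1+2\alpha f_0)$ | $4x_1x_2\sigma_1\sigma_2$ |
| 2 | $32(f_2+\alpha f_1+\alpha^2f_0)$ | $-32x_1^2x_2^2(\sigma_1+\sigma_2)$ |
| 3 | $-384Y^2$ | $-384x_1^2x_2^2(x_1-x_2)^2$ |
| 4 | $-6144\,\alpha Y^2$ | not needed |

Using (13) four times,

$$W_D=-\tfrac13[\alpha Y^2]+\tfrac1{384}(\mathbf D^2)^2\{x_1^2x_2^2\sigma_1\sigma_2\}-\tfrac1{48}\mathbf D^2\{x_1^3x_2^3(\sigma_1+\sigma_2)\}-\tfrac14\{x_1^3x_2^3(x_1-x_2)^2\}. \tag{14}$$

The first term is exactly $\Gamma_Y^{(8)}$.

In the second term the integrand is $v_1^2v_2^2I_3(r_1)I_3(r_2)$. Both factors are harmonic, so $\mathbf D^2$ acts on it as $2v_1v_2\nabla_1\cdot\nabla_2$. The term therefore equals

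$$\frac1{96}\sum_{ijk}\int d\tau\;v_1^4v_2^4\,\partial_m\partial_nI_3(r_1)\,\partial_m\partial_nI_3(r_2)=-W_{\mathcal R^4}. \tag{15}$$

The last equality follows from (6), since the reflection is the same for all pairs. This is where the coefficient $1/96$ emerges from the matrix calculation.

In the third term we use $\nabla^2I_4=4I_5$:

$$\mathbf D^2\{x_1^3x_2^3(\sigma_1+\sigma_2)\}=\big\{4x_1^3x_2^3(x_1^2+x_2^2)+8x_1^4x_2^4(\sigma_1+\sigma_2)\,\mathbf r_1\cdot\mathbf r_2\big\}.$$

Subtracting (14) from the sum of (10), (11) and (12) now leaves

$$W^{(8)}-W_{\mathcal R^4}-W_D=\tfrac23\Big\{x_1^3x_2^3\Big(x_1^2+x_2^2-2(\sigma_1x_1z_1+\sigma_2x_2z_2)(x_1z_1+x_2z_2)\Big)\Big\}.$$

The integrand is the $\tau$ derivative of $\frac23x_1^3x_2^3(\sigma_1x_1z_1+\sigma_2x_2z_2)e^{-\sigma_1r_1^2-\sigma_2r_2^2}$. The right hand side therefore vanishes, which proves (1).

**Two gravitons in a plane wave.** A second comparison holds for arbitrary kinematics. Let two D-particles scatter in a weak vacuum plane wave with tidal tensor $A_{mn}(\tau)$, an arbitrary symmetric traceless matrix. The wave adds $\frac12A_{mn}{\rm Tr}X^mX^n$ to the Euclidean Lagrangian [13].

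In supergravity each particle feels the sum of $A$ and (6). The term in (2) linear in $A$ is

$$-\frac1{24}\int d\tau\,A_{mn}\mathcal E_{mn}=\frac16\int d\tau\,I_5\,v^4\,\tilde{\mathbf r}\cdot A\tilde{\mathbf r}. \tag{16}$$

In Matrix Theory there are two one loop contributions of this order. First, the wave causes the relative acceleration $\dot{\mathbf v}=A\mathbf r$. By (8) this adds $\frac16I_5\,\mathbf w\cdot A\mathbf r$ to the integrand.

Second, the wave couples to the off-diagonal bosons. Their propagator and the kernel $K$ are given in Appendix B, and they contribute

$$\hat{\mathbf v}\cdot A\hat{\mathbf v}\int d\sigma\,(\cosh2\sigma v-1)K=\Big(2I_2+\tfrac23I_5(\mathbf r\cdot\mathbf v)^2+\cdots\Big)\mathbf v\cdot A\mathbf v .$$

The $I_2$ term is of the order of Einstein gravity. The terms of the order of (16) add up to

$$\tfrac16I_5\Big(v^4\,\mathbf r\cdot A\mathbf r-4v^2(\mathbf r\cdot\mathbf v)\,\mathbf v\cdot A\mathbf r+4(\mathbf r\cdot\mathbf v)^2\,\mathbf v\cdot A\mathbf v\Big)=\tfrac16I_5\,v^4\,\tilde{\mathbf r}\cdot A\tilde{\mathbf r}. \tag{17}$$

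All three tensor structures agree with (16), and nothing is left over.

## 4 Discussion

We first justify calling $W_D$ a D-term. The free supersymmetry transformations are $\delta X_i^m\propto\epsilon\gamma^m\theta_i$ and $\delta\theta_i\propto v_i^n\gamma_n\epsilon$. At $\theta_i=0$ and constant velocities, a finite transformation shifts $X_i^m$ by a multiple of $\epsilon\gamma^{mn}\epsilon\,v_i^n$. The bosonic part of $Q^{16}F$ is the coefficient of $\epsilon^{16}$, so it is proportional to

$${\rm Pf}\Big(\gamma^{mn}\sum_iv_i^n\partial_i^m\Big)F. \tag{18}$$

For parallel velocities the matrix squares to $-\mathbf D_\perp^2$, and its Pfaffian is $\pm(\mathbf D_\perp^2)^4$. Since $\hat{\mathbf e}\cdot\mathbf D=d/d\tau$, we may replace $\mathbf D_\perp$ by $\mathbf D$ under the integral.

Any function $F$ gives an invariant of this kind. Unlike the $v^4$ and $v^6$ terms [14], it is not constrained by supersymmetry, and we have no reason to expect it to match supergravity.

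One might worry that a different choice of $F$ could absorb $W_{\mathcal R^4}$. To see that it cannot, place a third graviton at a large distance $\rho$ from a pair, moving with relative velocity $v'$. In a D-term each power of $v'$ comes with a derivative in $\rho$, either from $\mathbf D$ or from expanding the trajectory. Since $F=O(\rho^{-7})$, the coefficient of $v'^4$ in $W_D$ is $O(\rho^{-11})$. The same holds for any function whose large $\rho$ expansion starts at $\rho^{-7}$, the range of graviton exchange.

By contrast, $W_{\mathcal R^4}$ contains a nonzero term $v'^4\rho^{-9}$. The coefficient of this term in the Matrix Theory phase therefore measures the $\mathcal R^4$ coupling unambiguously.

The sums in (2) include repeated indices, for which one line is massless. We regulate these terms by splitting the repeated particle symmetrically by a distance $r_3$. Only (11) is singular, through

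$$\int_0^\infty\frac{d\sigma_3}{\sqrt\Lambda}\,e^{-\sigma_3r_3^2}=\frac1{r_3}\sqrt{\frac\pi{\sigma_1+\sigma_2}}-\frac{2\sqrt{\sigma_1\sigma_2}}{\sigma_1+\sigma_2}+O(r_3).$$

The pole multiplies $v^8/r^{17}$. It describes the zero point spread of the particle in the one loop potential, and we discard it.

We can now return to the configuration of [8], with $N_s$ coincident particles as source and $N_p$ as probe. The $v^6$ term gives the coefficient $225/64$ of [2]. At order $v^8$ we may replace $z^2$ by $r^2/18$ under the time integral. In units of $2^{-11}N_sN_p(N_s+N_p)\int d\tau\,v^8/r^{18}$,

$$\Gamma_V^{(8)}=15225,\qquad \Gamma_Y^{(8)}=201600,\qquad W_{\rm rec}=47775 .$$

The first two add up to $3\cdot5^2\cdot7^2\cdot59$, the number found by Becker and Becker [9]. This is an independent check of Appendix B. Including recoil, the Lagrangian is

$$L=\Big(\frac{33075}{1024}-\frac{165375}{1024}\Big)\frac{N_sN_p(N_s+N_p)}{R^7M^{24}}\,\frac{v^8}{r^{18}}. \tag{19}$$

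The first coefficient is that of (7). The second is the D-term. It can be obtained directly from the finite part $F=5/(128r^{10})$ and $(\nabla^2)^4r^{-10}=25401600\,r^{-18}$. For two bodies the two terms have the same form, so a two body comparison could not have revealed the agreement.

The dependence on $N_p$ in (19) is also the correct one for the system being described. Perturbation theory about a diagonal background treats the probe as $N_p$ separate gravitons of unit momentum. For these, (7) gives $N_p\times1^3$.

A single graviton with $N_p>1$ is instead a threshold bound state, a distinction stressed in [5]. The tidal coupling ${\rm Tr}X^mX^n$ polarizes it and gives a further term proportional to $\mathcal E_{mn}\mathcal E_{mn}$. That term is not a loop graph, so the counting of powers of $N$ in [8] does not apply to it. It would have to supply the remaining $N_p^3-N_p$. We have not calculated it here; for $N_p=2$ the static response is known to be finite [15].

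Two other limits should be kept in mind. We have considered only the spin independent phase. Also, (1) is proved only for parallel relative velocities. The agreement in (17) suggests that (1) holds in general, with the Pfaffian (18) in place of $(\mathbf D^2)^4$, but this extension remains a conjecture.

## 5 Conclusion

For gravitons of unit longitudinal momentum and parallel relative velocities, two loop Matrix Theory contains the $\mathcal R^4$ interaction with the tensor structure, sign and coefficient predicted by M-theory. The whole remaining discrepancy at order $v^8$ is the D-term built from (3). It does not affect the leading tidal interaction with a distant graviton, and it is absent in a weak plane wave. A short distance coupling of M-theory can thus be read off from a perturbative calculation at finite $N$.

## Appendix A

For polarization tensors $\epsilon_\mu\epsilon_\nu$, the contact term in (4) is proportional to $(t_8F^4)^2$. Here $F_a=k_a\wedge\epsilon_a$ and

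$$t_8F^4\propto{\rm tr}\big(F_1F_2F_3F_4+F_1F_2F_4F_3+F_1F_3F_2F_4\big)-\tfrac14\big({\rm tr}F_1F_2\,{\rm tr}F_3F_4+{\rm tr}F_1F_3\,{\rm tr}F_2F_4+{\rm tr}F_1F_4\,{\rm tr}F_2F_3\big).$$

Let legs 3 and 4 be the probe. At leading order in its momentum $p$, and up to an overall sign, $F_{3,4}=p\wedge\epsilon_{3,4}$ with $p^2=p\cdot\epsilon_{3,4}=0$. Then $F_3F_4=F_4F_3=-(\epsilon_3\cdot\epsilon_4)\,pp^T$ and ${\rm tr}F_3F_4=0$. Moreover,

$${\rm tr}F_1F_3F_2F_4=(pF_1\epsilon_3)(pF_2\epsilon_4)+(pF_1\epsilon_4)(pF_2\epsilon_3),$$

which cancels against the last two double traces. Hence $t_8F^4\propto(\epsilon_3\cdot\epsilon_4)\,pF_1F_2p$.

The linearized Riemann tensor is proportional to $F_{\mu\nu}F_{\rho\sigma}$. So $(t_8F^4)^2$ is the overlap of the probe polarizations times a multiple of $p_-^4\,\mathcal E_{1mn}\mathcal E_{2mn}$. The polarization dependence anticipated in [8] cancels at this order. Spin dependent corrections carry more derivatives of the background and fall faster with $r$.

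## Appendix B

On each line let $P_\mu=(-i\partial_\tau,\mathbf r)$ and $\mathcal F_{\mu\nu}=[P_\mu,P_\nu]$. The ghost, boson and fermion propagators are the proper time integrals of $e^{-\sigma P^2}$, $e^{-\sigma P^2}U$ and $(\Gamma\cdot P)\,e^{-\sigma P^2}S$, where

$$U=e^{-2\sigma\mathcal F},\qquad S=e^{-\frac12\sigma\Gamma^{\mu\nu}\mathcal F_{\mu\nu}}.$$

The diagonal heat kernel is

$$K=\sqrt{\frac v{2\pi\sinh2x}}\;e^{-\sigma b^2-z^2\tanh x/v}=\frac{e^{-\sigma r^2}}{\sqrt{4\pi\sigma}}\Big(1-\frac{x^2}3+\frac{\sigma x^2z^2}3+\cdots\Big).$$

For the sunset graph, $\langle\cdots\rangle$ denotes the matrix element of $e^{-\sum\sigma_aP_a^2}$ between the two vertices. Unprimed operators stand to the left of the exponential and primed operators to the right, so that $P=UP'$. Momentum is conserved at each vertex. Also

$$Z\equiv\langle1\rangle=\int d\tau\,\frac{e^{-\sum\sigma_ar_a^2}}{4\pi\sqrt\Lambda}\,(1+\cdots).$$

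Nonplanar graphs have a single index loop and do not depend on the velocities. The cubic vertex is $\delta_{\mu_1\mu_2}k_{3\mu_3}+\text{cyclic}$, with $k_3=P_1-P_2$. The planar graphs give

$$\Gamma_2=\sum_{ijk}\Big(\frac12\int d\tau\,d^2\sigma\;\mathcal Q\,K_1K_2-\frac16\int d^3\sigma\,\langle\mathcal N\rangle\Big),$$

$$\mathcal Q={\rm tr}U_1\,{\rm tr}U_2+{\rm tr}U_1U_2^T-2\,{\rm tr}U_1U_2,$$

$$\begin{aligned}\mathcal N=\sum_{\rm cyc}\Big(&{\rm tr}(U_1U_2^T)\,k_3U_3k_3'+k_3U_3U_2^TU_1k_1'+k_1U_1U_2^TU_3k_3'\\
&+P_1U_3P_2'+P_2U_3P_1'+U_3^{\mu\nu}\,{\rm tr}\big[\Gamma_\mu(\Gamma\cdot P_1)S_1\Gamma_\nu(\Gamma\cdot P_2')S_2^{-1}\big]\Big).\end{aligned}$$

The first line of $\mathcal N$ comes from bosons, and the second from ghosts and fermions.

For parallel velocities, put $P^\pm=(z\mp\partial_\tau)/\sqrt2$, so that $[P^-,P^+]=v$. The matrix $U$ acts as $E^{\pm1}$ on these components, where $E=e^{2x}$, and trivially on the other eight. The eigenvalues of $S$ are $e^{\pm x}$. Write $c_a=\cosh y_a$ and $s_a=\sinh y_a$. These satisfy $\sum c_a^2=1+2c_1c_2c_3$.

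*Transverse components.* We have ${\rm tr}U_1U_2^T=6+4c_3^2$, and the fermion trace is $-64(c_3+c_1c_2)\,\mathbf b_1\cdot\mathbf b_2$. Using $\sum\mathbf b_a=0$, the total is $-\sum_{\rm cyc}C_3\,\mathbf b_1\cdot\mathbf b_2\,Z$, with

$$C_3=28+4c_1^2+4c_2^2+16c_3^2+64(c_3+c_1c_2).$$

*The $\pm$ components.* Define $M_{ab}=\langle P_b^+P_a^-\rangle$ and

$$B_3=\langle P_1^-P_2'^++P_2^-P_1'^+\rangle=M_{12}/E_2+M_{21}/E_1 .$$

Momentum conservation gives

$$\langle k_3^-k_3'^+\rangle=-2B_3-\tfrac12(B_1+B_2),\qquad \langle k_3^-k_1'^++k_1^-k_3'^+\rangle=2B_1+2B_3-B_2 .$$

Bosons and ghosts therefore contribute

$$-\sum_{\rm cyc}\Big(15E_3+4E_1+4E_2+\frac{E_2E_3}{2E_1}+\frac{E_1E_3}{2E_2}+\frac{2E_1E_2}{E_3}\Big)B_3 .$$

They also contribute the same expression with $E_a\to1/E_a$ in the bracket and $B_3\to E_1M_{12}+E_2M_{21}$. The fermions contribute $-128\sum_{\rm cyc}(e^{y_3}M_{12}+e^{-y_3}M_{21})$. The total is $-\sum_{\rm cyc}\tilde C_3\,(e^{y_3}M_{12}+e^{-y_3}M_{21})$, with

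$$\tilde C_3=128+16c_3+(32+4c_3^2)(2c_1c_2-c_3).$$

*Constraints.* Momentum conservation at the two vertices, together with the commutator, gives

$$\sum_bM_{ab}=0,\qquad\sum_aM_{ab}=-v_bZ,\qquad\sum_aE_aM_{ab}=0,\qquad\sum_b\frac{M_{ab}}{E_b}=-\frac{v_aZ}{E_a}.$$

Thus the matrix $(E_a/E_b-1)M_{ab}$ has row sums $-v_aZ$ and column sums $v_bZ$. Its diagonal vanishes, so it must be antisymmetric. Calling its $12$, $23$ and $31$ entries $m_3$, $m_1$ and $m_2$, we have

$$M_{12}=\frac{e^{-y_3}m_3}{2s_3},\qquad M_{21}=\frac{e^{y_3}m_3}{2s_3},\qquad m_1-m_2=v_3Z\quad(\text{and cyclic}). \tag{B1}$$

Next we use $\mathbf b_1\cdot\mathbf b_2Z+M_{12}+M_{21}=\frac12\langle P_3^2-P_1^2-P_2^2\rangle$. This gives

$$\langle\mathcal N\rangle=\sum_{\rm cyc}\Big(T_3\langle P_3^2\rangle+m_3\,\frac{C_3c_3-\tilde C_3}{s_3}\Big),\qquad T_3=\tfrac12(C_1+C_2-C_3). \tag{B2}$$

Let $T_3'=\partial T_3/\partial x_3$. The addition formulas, with $\sum y_a=0$, give

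$$\frac{C_3c_3-\tilde C_3}{s_3}=16\,(c_3^2+5c_3+8+4c_1c_2)\tanh\frac{y_3}2,$$

$$T_1'-T_2'=16s_3(c_3+6+2c_1c_2)+32(c_3-1)(s_1+s_2).$$

The first expression minus the second is $-32\prod_a(c_a-1)\tanh\frac{y_3}2$.

Now use $\langle P_3^2\rangle=-\partial Z/\partial\sigma_3$ and integrate by parts in (B2). The bulk term $\sum_av_aT_a'Z$ cancels against $\sum_{\rm cyc}m_3(T_1'-T_2')$, by (B1). The boundary terms replace $\mathcal Q$ by $\mathcal Q-T_3|_{\sigma_3=0}$. With $\chi_a=\cosh x_a-1$, the result is $\Gamma_2=\Gamma_V+\Gamma_Y$, where

$$\Gamma_V=8\sum_{ijk}\int d\tau\,d^2\sigma\;\chi_1\chi_2\big(\chi_1\chi_2-2\sinh x_1\sinh x_2\big)K_1K_2,$$

$$\Gamma_Y=\frac{16}3\sum_{ijk}\int d^3\sigma\,\prod_a(c_a-1)\sum_bm_b\tanh\frac{y_b}2 .$$

The first expression is the $\Gamma_V$ of Okawa and Yoneya [3]. Expanding it gives (10).

For the second, note that the $\tau$ integrands of the $M_{ab}$ are regular as $v\to0$ at fixed separations, so $m_a=O(v)$. By (B1), $\sum_bm_by_b=-\alpha Z$. Hence $\sum_bm_b\tanh\frac{y_b}2=-\frac12\alpha Z+O(v^4)$. Together with $\prod_a(c_a-1)=Y^2/8+\cdots$, this gives (11).
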